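\documentclass[11pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A Liouville theorem for convex ancient solutions]{A Liouville theorem and the classification of convex ancient solutions to mean curvature flow in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Brendle and Choi showed that a strictly convex, noncollapsed, noncompact ancient mean curvature flow in $\mathbb{R}^3$ must be the bowl soliton. We give a short proof of their theorem, based on a Liouville theorem for nonnegative solutions of the linearized flow. Apart from standard parabolic theory, the proof uses only the gradient estimate for the mean curvature and the fact that the blow-down is a cylinder. No rate of convergence to the cylinder is needed.
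\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the uniqueness of the bowl soliton among ancient solutions to mean curvature flow. The interest of this question comes from singularity analysis: the blow-up limits of a closed, embedded, mean convex flow are ancient, convex, and noncollapsed (see \cite{Haslhofer-Kleiner},\cite{Sheng-Wang},\cite{White}).

We consider smooth solutions $M_t = \partial \Omega_t$, $t \in (-\infty,0]$, where $\Omega_t \subset \mathbb{R}^3$ is a closed convex set with nonempty interior. The outward unit normal is denoted by $\nu$, so the velocity is $-H\nu$. The solution is \emph{strictly convex} if its second fundamental form $A$ is positive definite. It is \emph{noncollapsed} if there is a constant $\alpha>0$ such that every point $x \in M_t$ lies on the boundary of a ball of radius $\alpha/H(x,t)$ contained in $\Omega_t$. The \emph{bowl soliton} is the rotationally symmetric entire graph which moves by translation (cf. \cite{Altschuler-Wu}). Our aim is to give a simple proof of the following result:

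\begin{theorem}[Brendle and Choi \cite{Brendle-Choi}]
\label{main.thm}
Suppose that the ancient solution $M_t \subset \mathbb{R}^3$, $t \in (-\infty,0]$, is noncompact, strictly convex, and noncollapsed. Then, after a rescaling and a rigid motion, $M_t$ is the bowl soliton.
\end{theorem}

Let us review the known proofs. For translating solitons, the result is due to Wang \cite{Wang} and Haslhofer \cite{Haslhofer}. Brendle and Choi \cite{Brendle-Choi} first determine the rate at which the rescaled flow approaches a cylinder as $t \to -\infty$, using the shrinker foliation of Angenent, Daskalopoulos, and \v Se\v sum \cite{ADS} and the ODE lemma of Merle and Zaag \cite{Merle-Zaag}. They go on to prove rotational symmetry by neck improvement, and then classify the symmetric solutions. Choi, Haslhofer, and Hershkovits \cite{CHH} refined the asymptotic analysis to a fine neck theorem and used moving planes. The shortest proof we know of is that of Choi and Haslhofer \cite{Choi-Haslhofer1}. It takes as given the fine neck theorem, Hamilton's Harnack inequality with its rigidity case \cite{Hamilton}, and the classification of translators in \cite{Haslhofer}. More recently, Bamler and Lai \cite{Bamler-Lai1} and Choi and Haslhofer \cite{Choi-Haslhofer2} compared the flow with a best fitting bowl, using asymptotic estimates of high order. The papers \cite{Bamler-Lai1},\cite{Choi-Haslhofer2},\cite{CHH} also cover nonconvex flows, which we do not consider.

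All of these proofs for general ancient solutions rest on a spectral analysis of the deviation of the flow from a cylinder. We study instead the function $w = -\langle e_3,\nu \rangle/H$, where $e_3$ is the direction of a ray in $\Omega_0$. This function is nonnegative, grows at most linearly, and solves a \emph{linear} equation. We may therefore normalize it as we please when we blow down, and the rate of convergence to the cylinder plays no role. The limit is a nonnegative ancient solution of the heat equation on the shrinking cylinder, and is constant. One explicit barrier carries this information back to the whole flow, including the cap. Thus $w$ is constant, which means that the flow translates. The same barrier gives rotational symmetry. In particular, we do not use the Harnack inequality, the fine neck theorem, or any previous classification of translators.

Several ingredients have antecedents. Blowing down solutions of polynomial growth is a familiar way to prove Liouville theorems (cf. \cite{Colding-Minicozzi}), and Lotay, Schulze, and Sz\'ekelyhidi \cite{LSS} used ancient solutions of the heat equation to detect translators in Lagrangian mean curvature flow. The factor $H-\kappa$ in our barrier is taken from Section 5 of \cite{Brendle-Choi}, and exponentially weighted supersolutions on the bowl appear in \cite{Bamler-Lai2}, Lemma 3.22. The final symmetry argument is a variant of Haslhofer's \cite{Haslhofer}, which in turn was inspired by Brendle \cite{Brendle}. To our knowledge, Proposition \ref{localization} and Theorem \ref{liouville}, which replace the asymptotic analysis, are new.

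In Section \ref{blowdown}, we state the two results of Haslhofer and Kleiner on which we rely, and deduce a lower bound for the mean curvature.

In Section \ref{maximum.principle}, we construct the barrier, and show that solutions of the linearized equation are controlled by their blow-down limits.

In Section \ref{translation}, we prove the Liouville theorem and conclude that $M_t$ is a translating soliton.

In Section \ref{symmetry}, we show that this soliton is rotationally symmetric, and deduce Theorem \ref{main.thm}.

\section{The blow-down as $t \to -\infty$}

\label{blowdown}

From now on, $M_t = \partial \Omega_t$ satisfies the hypotheses of Theorem \ref{main.thm}. Since $\Omega_0$ is convex and unbounded, we may choose coordinates so that $0 \in M_0$ and $\Omega_0$ contains the ray $\{se_3: s \geq 0\}$. The sets $\Omega_t$ decrease in $t$, so each of them contains this ray.

By convexity, the flow is also noncollapsed from the outside. Hence, the basic theory of noncollapsed flows applies. We need the following facts, which are also part of the starting point of \cite{Brendle-Choi}.

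\begin{theorem}[Haslhofer and Kleiner \cite{Haslhofer-Kleiner}]
\label{background}
A convex, noncollapsed ancient solution in $\mathbb{R}^3$ with $H>0$ has the following properties:
\begin{itemize}
\item[(i)] $|\nabla H| \leq C_0 H^2$, where $C_0>0$ depends only on $\alpha$.
\item[(ii)] Every sequence $R_j \to \infty$ has a subsequence along which the domains $R_j^{-1} \, \Omega_{R_j^2 t}$ converge, smoothly on compact subsets of $\mathbb{R}^3 \times (-\infty,0)$, to a flow which shrinks self-similarly about the space-time origin. The limit is a halfspace, a round ball, or a round solid cylinder.
\end{itemize}
\end{theorem}

In the numbering of the arXiv version of \cite{Haslhofer-Kleiner}, statement (i) is contained in Theorem 1.8. Statement (ii) is Theorem 1.14, together with Huisken's monotonicity formula \cite{Huisken}.

\begin{lemma}
\label{cylinder}
As $R \to \infty$, the flows $R^{-1} M_{R^2 t}$ converge to $\Sigma_t = \{x_1^2+x_2^2=-2t\}$, smoothly on compact subsets of $\mathbb{R}^3 \times (-\infty,0)$.
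\end{lemma}

\textbf{Proof.}
Every limit in Theorem \ref{background}(ii) contains the ray $\{se_3: s \geq 0\}$. So it is not a ball, and if it is a solid cylinder, then its boundary is $\Sigma_t$. Suppose that some limit is a halfspace. Since convex surfaces have uniformly quadratic area growth, the monotone quantity $\int_{M_t} (-4\pi t)^{-1} e^{|x|^2/4t}$ then tends to $1$ as $t \to -\infty$. It also tends to $1$ as $t \to 0$, because the origin is a smooth point of $M_0$. By the equality case of the monotonicity formula, the flow is self-similar. It therefore coincides with its blow-down, which is a plane. This contradicts strict convexity. \\

For $L \geq 1$ and $R>0$, we define
\[Q(L,R) = \{(x,t): x \in M_t, \, |x_3| \leq LR, \, -R^2 \leq t \leq 0\}.\]

\begin{lemma}
\label{lower.bound.for.H}
Let $L \geq 1$. If $R$ is sufficiently large (depending on $L$), then
\[x_1^2+x_2^2 < 4R^2 \quad \text{and} \quad H \geq \frac{\alpha}{2R}\]
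on $Q(L,R)$. In particular, $Q(L,R)$ is compact.
\end{lemma}

\textbf{Proof.}
If $R$ is large, then $\Omega_{-R^2}$ is disjoint from $\{x_1^2+x_2^2=4R^2, \, |x_3| \leq (L+4)R\}$ by Lemma \ref{cylinder}. Since $\Omega_{-R^2}$ is convex and contains the origin, it follows that
\[\Omega_t \cap \{|x_3| \leq (L+4)R\} \subset \{x_1^2+x_2^2 < 4R^2\}\]
for $t=-R^2$, and hence for all $t \in [-R^2,0]$. If $H < \frac{\alpha}{2R}$ at a point $(x,t) \in Q(L,R)$, then $\Omega_t$ contains a ball of radius $2R$ with $x$ on its boundary. This ball lies in the set on the left hand side, but does not fit into the set on the right hand side. \\

Note that the constant in the lower bound for $H$ does not depend on $L$. For a function $w$ on the flow, we put
\[\|w\|_R = \max_{Q(1,R)} |w|.\]
We only consider radii $R$ so large that Lemma \ref{lower.bound.for.H} holds with $L=1$. The sets $Q(1,R)$ increase with $R$ and exhaust the flow.

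\section{A localized maximum principle}

\label{maximum.principle}

Let $\mathcal{L} = \frac{\partial}{\partial t} - \Delta - |A|^2$ denote the linearized operator. Recall that $\mathcal{L} H = 0$, and $\mathcal{L} \langle K,\nu \rangle = 0$ for every Killing vector field $K$ on $\mathbb{R}^3$. We denote by $\mathcal{S}$ the vector space of all smooth functions $w$ on the flow such that $\mathcal{L}(Hw)=0$. Equivalently,
\begin{equation}
\label{pde}
\frac{\partial}{\partial t} w = \Delta w + 2 \, \langle \nabla \log H,\nabla w \rangle.
\end{equation}
Thus, $\mathcal{S}$ contains the constants and the functions $\langle K,\nu \rangle/H$.

We begin with the barrier. Let $\beta = \min \{\frac{1}{2},\frac{1}{8C_0}\}$.

\begin{lemma}
\label{barrier}
For each $\kappa>0$, the function $\Phi = (H-\kappa) \cosh(\beta\kappa x_3)$ satisfies $\mathcal{L} \Phi \geq 0$ at every point where $H \geq 2\kappa$.
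\end{lemma}

\textbf{Proof.}
Let $\psi = \cosh(\beta\kappa x_3)$. Since $(\frac{\partial}{\partial t}-\Delta) x_3 = 0$ and $|\nabla x_3| \leq 1$, we have $(\frac{\partial}{\partial t}-\Delta) \psi \geq -\beta^2\kappa^2 \psi$ and $|\nabla \psi| \leq \beta\kappa\psi$. Moreover, $\mathcal{L}(H-\kappa) = \kappa |A|^2 \geq \frac{1}{2} \kappa H^2$. Using Theorem \ref{background}(i), we obtain
\begin{align*}
\mathcal{L} \Phi
&= \psi \, \mathcal{L}(H-\kappa) + (H-\kappa) \Big ( \frac{\partial}{\partial t}-\Delta \Big ) \psi - 2 \, \langle \nabla H,\nabla \psi \rangle \\
&\geq \kappa\psi \, \Big ( \frac{1}{2} H^2 - \beta^2 \kappa H - 2\beta C_0 H^2 \Big ) \\
&\geq \kappa\psi H^2 \, \Big ( \frac{1}{2} - \frac{1}{8} - \frac{1}{4} \Big )
\end{align*}
wherever $H \geq 2\kappa$. This proves the assertion. \\

\begin{definition}
Let $w_j \in \mathcal{S}$ and $R_j \to \infty$. We say that the sequence $(w_j,R_j)$ is \emph{admissible} if there are constants $C$ and $k \geq 0$ such that
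\[\|w_j\|_{\lambda R_j} \leq C\lambda^k\]
for all $j$ and all $\lambda \geq 1$.
\end{definition}

Given an admissible sequence, consider the functions $w_j(R_j x,R_j^2 t)$ on the flows $R_j^{-1} M_{R_j^2 t}$. They are locally uniformly bounded, and they satisfy (\ref{pde}), since this equation is invariant under parabolic rescaling. By Lemma \ref{cylinder} and interior estimates, a subsequence converges in $C^\infty_{\text{\rm loc}}$ to a function $w_\infty$ on $\Sigma_t$, $t<0$. We always pass to such a subsequence, and call $w_\infty$ the \emph{blow-down} of $(w_j,R_j)$.

Let $\theta$ and $z=x_3$ be cylindrical coordinates on $\Sigma_t$. Since $\nabla H = 0$ on $\Sigma_t$, the blow-down satisfies
\begin{equation}
\label{limit.pde}
\frac{\partial w_\infty}{\partial t} = \frac{\partial^2 w_\infty}{\partial z^2} + \frac{1}{(-2t)} \, \frac{\partial^2 w_\infty}{\partial \theta^2}, \qquad |w_\infty| \leq C \max \{1,|z|,\sqrt{-t}\}^k.
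\end{equation}
We denote its Fourier coefficients by
\[c_m(z,t) = \frac{1}{2\pi} \int_0^{2\pi} w_\infty(\theta,z,t) \, e^{-im\theta} \, d\theta, \qquad m \in \mathbb{Z}.\]
By (\ref{limit.pde}), the function $(-t)^{-m^2/2} \, c_m$ solves the ordinary heat equation on $\mathbb{R} \times (-\infty,0)$.

The next result is the key step. Its hypothesis concerns only the neck, whereas its conclusion holds up to time $0$, on a region which includes the cap.

\begin{proposition}
\label{localization}
If an admissible sequence $(w_j,R_j)$ has blow-down $0$, then $\|w_j\|_{R_j} \to 0$.
\end{proposition}

\textbf{Proof.}
Let $\gamma = \frac{\alpha\beta}{4}$. Given $\varepsilon>0$, we fix $L \geq 1$ so that $CL^k \leq \frac{\varepsilon}{2} \cosh(\gamma L)$. Let $\Phi_j$ be the barrier of Lemma \ref{barrier} with $\kappa = \frac{\alpha}{4R_j}$. If $j$ is large, then $H \geq 2\kappa$ on $Q(L,R_j)$ by Lemma \ref{lower.bound.for.H}. On this set, we therefore have $\mathcal{L} \Phi_j \geq 0$ and
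\[\frac{1}{2} \cosh \Big ( \frac{\gamma x_3}{R_j} \Big ) \leq \frac{\Phi_j}{H} \leq \cosh \Big ( \frac{\gamma x_3}{R_j} \Big ).\]
The parabolic boundary of $Q(L,R_j)$ has two parts. Where $|x_3|=LR_j$, we have
\[|w_j| \leq \|w_j\|_{LR_j} \leq CL^k \leq \frac{\varepsilon}{2} \cosh(\gamma L).\]
Where $t=-R_j^2$, we have $|w_j| \leq \frac{\varepsilon}{2}$ for large $j$. Indeed, after rescaling, this part lies in a fixed compact subset of $\mathbb{R}^3 \times \{-1\}$, and the blow-down is $0$.

Hence, the functions $\varepsilon \Phi_j \pm Hw_j$ are supersolutions for $\mathcal{L}$ which are nonnegative on the parabolic boundary of the compact set $Q(L,R_j)$. By the maximum principle, they are nonnegative on all of $Q(L,R_j)$. This gives $\|w_j\|_{R_j} \leq \varepsilon \cosh \gamma$ for large $j$. Since $\gamma$ does not depend on $\varepsilon$, the proposition follows. \\

To produce admissible sequences, we use an elementary observation.

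\begin{lemma}
\label{scales}
Let $d(R)$ be a function satisfying $0 < d(R) \leq CR^k$ for all large $R$. Then there is a sequence $R_j \to \infty$ such that $d(\lambda R_j) \leq 2\lambda^k \, d(R_j)$ for all $\lambda \geq 1$.
\end{lemma}

\textbf{Proof.}
For large $j$, choose $R_j \geq j$ with $R_j^{-k} \, d(R_j) \geq \frac{1}{2} \sup_{R \geq j} R^{-k} \, d(R)$. \\

\section{Proof that the solution translates}

\label{translation}

\begin{theorem}[Liouville Theorem]
\label{liouville}
Suppose that $w \in \mathcal{S}$ is nonnegative, and $\|w\|_R \leq CR$ for all large $R$. Then $w$ is constant.
\end{theorem}

\textbf{Proof.}
We may assume that $w$ does not vanish identically. We apply Lemma \ref{scales} with $d(R) = \|w\|_R$ and $k=1$, and put $w_j = w/\|w\|_{R_j}$. Then $(w_j,R_j)$ is admissible with $k=1$, and its blow-down $w_\infty$ is nonnegative.

We claim that $w_\infty$ is constant. The function $c_0$ is an ancient solution of the heat equation, and is $O(r)$ on backward parabolic cylinders of radius $r \to \infty$ with a fixed center. The interior estimate for second derivatives gives $\frac{\partial^2 c_0}{\partial z^2} = 0$. Thus, $c_0$ is an affine function of $z$, independent of $t$. Being nonnegative, it equals a constant $a$. Since $w_\infty \geq 0$, we have $|c_m| \leq c_0 = a$ for all $m$. The maximum principle for bounded solutions of the heat equation now yields
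\[(-t)^{-m^2/2} \, |c_m(z,t)| \leq a \, (-s)^{-m^2/2}\]
for $s<t<0$. Letting $s \to -\infty$, we find that $c_m=0$ for $m \neq 0$. Hence $w_\infty = a$, as claimed.

The sequence $(w_j-a,R_j)$ is admissible and has blow-down $0$. By Proposition \ref{localization}, $\|w_j-a\|_{R_j} \to 0$. Since $\|w_j\|_{R_j}=1$, we must have $a=1$. Consequently, $w(x,t)/\|w\|_{R_j} \to 1$ at every point $(x,t)$ of the flow. In other words, $w(x,t) = \lim_{j \to \infty} \|w\|_{R_j}$, and the right hand side does not depend on $(x,t)$. \\

\begin{corollary}
\label{translator}
There is a constant $v>0$ such that $H = -v \, \langle e_3,\nu \rangle$. Moreover, $M_t = M_0 + vt \, e_3$ for all $t \leq 0$.
\end{corollary}

\textbf{Proof.}
Let $w = -\langle e_3,\nu \rangle/H \in \mathcal{S}$. Every supporting halfspace of $\Omega_t$ contains the ray $\{se_3: s \geq 0\}$, so $w \geq 0$. Lemma \ref{lower.bound.for.H} gives $\|w\|_R \leq 2R/\alpha$. By Theorem \ref{liouville}, $w$ is constant. The constant is not zero, because the Gauss map of a strictly convex surface has open image. This proves the first statement. It follows that the surfaces $M_t - vt \, e_3$ have zero normal velocity, which gives the second statement. \\

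\section{Rotational symmetry of the soliton}

\label{symmetry}

Let $K(x) = (-x_2,x_1,0)$ and $u = \langle K,\nu \rangle/H \in \mathcal{S}$. As in \cite{Haslhofer}, we allow for the unknown position of the axis by measuring $u$ modulo translations. To this end, we introduce the space
\[\mathcal{V} = \Big \{ a + \frac{\langle b,\nu \rangle}{H}: a \in \mathbb{R}, \, b = (b_1,b_2,0) \in \mathbb{R}^3 \Big \} \subset \mathcal{S}.\]

\begin{lemma}
\label{norms}
There are constants $R_0$ and $C$ such that
\[|a|+R \, |b| \leq \|f\|_R \leq C \, (|a|+R \, |b|)\]
for all $R \geq R_0$ and all $f = a+\langle b,\nu \rangle/H \in \mathcal{V}$. In particular, $\|\cdot\|_R$ is a norm on $\mathcal{V}$, and $\|f\|_{\lambda R} \leq C\lambda \, \|f\|_R$ for all $\lambda \geq 1$.
\end{lemma}

\textbf{Proof.}
The upper bound follows from Lemma \ref{lower.bound.for.H}. By Lemma \ref{cylinder}, the vector $\nu/(RH)$ is uniformly close to $\sqrt{2} \, (\cos \theta,\sin \theta,0)$ along the closed curve $M_{-R^2} \cap \{x_3=0\}$ if $R$ is large. On this curve, $\langle b,\nu \rangle/H$ therefore takes both of the values $\pm R \, |b|$. This gives the lower bound. \\

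\begin{proposition}
\label{u.in.V}
The function $u$ belongs to $\mathcal{V}$.
\end{proposition}

\textbf{Proof.}
For $R \geq R_0$, let $d(R) = \min_{f \in \mathcal{V}} \|u-f\|_R$, and let $f_R \in \mathcal{V}$ be a minimizer. The function $d$ is nondecreasing, and $d(R) \leq \|u\|_R \leq 4R^2/\alpha$ by Lemma \ref{lower.bound.for.H}. If $d$ vanishes identically, then $\|f_R-f_{R_0}\|_{R_0} = 0$ for all $R$. In this case $f_R=f_{R_0}$ for all $R$, so $u = f_{R_0} \in \mathcal{V}$.

Suppose instead that $d(R)>0$ for large $R$. We choose $R_j$ by Lemma \ref{scales} with $k=2$, and write $d_j = d(R_j)$. For $\lambda \geq 1$, Lemma \ref{norms} gives
\begin{align*}
\|u-f_{R_j}\|_{\lambda R_j}
&\leq d(\lambda R_j) + C\lambda \, \|f_{\lambda R_j}-f_{R_j}\|_{R_j} \\
&\leq d(\lambda R_j) + C\lambda \, (d(\lambda R_j)+d_j) \\
&\leq (2+3C) \, \lambda^3 \, d_j.
\end{align*}
Hence, if we put $w_j = (u-f_{R_j})/d_j$, then $(w_j,R_j)$ is admissible with $k=3$. Let $w_\infty$ be its blow-down.

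By Corollary \ref{translator}, both $u$ and the elements of $\mathcal{V}$ are invariant under $(x,t) \mapsto (x+se_3,t+\frac{s}{v})$ for $s \leq 0$. So the rescaled functions $w_j(R_jx,R_j^2t)$ are invariant under $(x,t) \mapsto (x+se_3,t+\frac{s}{vR_j})$. Letting $j \to \infty$, we see that $w_\infty$ is independent of $z$. Consequently, $c_m$ is a constant multiple of $(-t)^{m^2/2}$. On the other hand, (\ref{limit.pde}) gives $|c_m| \leq C \, (-t)^{3/2}$ for $t \leq -1$. Thus $c_m=0$ for $|m| \geq 2$, and
\[w_\infty = a + \sqrt{-2t} \, (b_1 \cos \theta + b_2 \sin \theta)\]
for some real numbers $a,b_1,b_2$.

Let $b=(b_1,b_2,0)$ and $g_j = a + R_j^{-1} \langle b,\nu \rangle/H \in \mathcal{V}$. The sequence $(g_j,R_j)$ is admissible by Lemma \ref{norms}, and its blow-down is $w_\infty$ by Lemma \ref{cylinder}. Proposition \ref{localization} now implies $\|w_j-g_j\|_{R_j} \to 0$. However,
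\[\|w_j-g_j\|_{R_j} = d_j^{-1} \, \|u - (f_{R_j}+d_j g_j)\|_{R_j} \geq 1\]
by the definition of $d_j$. This contradiction proves the proposition. \\

\textbf{Proof of Theorem \ref{main.thm}.}
By Proposition \ref{u.in.V}, we have $\langle K-b,\nu \rangle = aH$ for some real number $a$ and some horizontal vector $b$. The vector field $K-b$ generates the rotations about a vertical line $\ell$. For $R$ large, consider a point on the smooth closed curve $M_{-R^2} \cap \{x_3=0\}$ at maximal distance from $\ell$. At this point, $K-b$ is tangent to the curve, so $a=0$. Hence, $K-b$ is everywhere tangent to $M_0$, and $M_0$ is rotationally symmetric about $\ell$.

By Corollary \ref{translator}, $\langle e_3,\nu \rangle < 0$ everywhere. The convex surface $M_0$ is therefore the graph of a radial function $h$, defined on an open disk centered on $\ell$ or on the whole plane, and
\[\text{\rm div} \bigg ( \frac{Dh}{\sqrt{1+|Dh|^2}} \bigg ) = \frac{v}{\sqrt{1+|Dh|^2}}.\]
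The bowl soliton with speed $v$ and axis $\ell$ is the graph of an entire radial solution $\bar{h}$ of the same equation. On each closed concentric disk in the domain of $h$, the difference $h-\bar{h}$ is constant on the boundary, and hence constant by the maximum principle. Thus, $M_0$ is an open and closed subset of a vertical translate of the bowl, and so coincides with it. Since $M_t = M_0+vt \, e_3$ for all $t \leq 0$, the proof of Theorem \ref{main.thm} is complete.

\begin{thebibliography}{99}
\bibitem{Altschuler-Wu}
S.~Altschuler and L.~Wu, \textit{Translating surfaces of the non-parametric mean curvature flow with prescribed contact angle,} Calc. Var. PDE 2 (1994), 101--111.

\bibitem{ADS}
S.~Angenent, P.~Daskalopoulos, and N.~\v Se\v sum, \textit{Unique asymptotics of ancient convex mean curvature flow solutions,} J. Diff. Geom. 111 (2019), 381--455.

\bibitem{Bamler-Lai1}
R.~Bamler and Y.~Lai, \textit{The PDE-ODI principle and cylindrical mean curvature flows,} arXiv:2512.25050.

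\bibitem{Bamler-Lai2}
R.~Bamler and Y.~Lai, \textit{Classification of ancient cylindrical mean curvature flows and the Mean Convex Neighborhood Conjecture,} arXiv:2512.24524.

\bibitem{Brendle}
S.~Brendle, \textit{Rotational symmetry of self-similar solutions to the Ricci flow,} Invent. Math. 194 (2013), 731--764.

\bibitem{Brendle-Choi}
S.~Brendle and K.~Choi, \textit{Uniqueness of convex ancient solutions to mean curvature flow in $\mathbb{R}^3$,} Invent. Math. 217 (2019), 35--76.

\bibitem{Choi-Haslhofer1}
K.~Choi and R.~Haslhofer, \textit{Revisiting ancient noncollapsed flows in $\mathbb{R}^3$,} arXiv:2501.06542.

\bibitem{Choi-Haslhofer2}
K.~Choi and R.~Haslhofer, \textit{Ancient cylindrical flows with fast or slow convergence,} arXiv:2608.30787.

\bibitem{CHH}
K.~Choi, R.~Haslhofer, and O.~Hershkovits, \textit{Ancient low-entropy flows, mean-convex neighborhoods, and uniqueness,} Acta Math. 228 (2022), 217--301.

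\bibitem{Colding-Minicozzi}
T.~Colding and W.~Minicozzi, \textit{Harmonic functions with polynomial growth,} J. Diff. Geom. 46 (1997), 1--77.

\bibitem{Hamilton}
R.~Hamilton, \textit{Harnack estimate for the mean curvature flow,} J. Diff. Geom. 41 (1995), 215--226.

\bibitem{Haslhofer}
R.~Haslhofer, \textit{Uniqueness of the bowl soliton,} Geom. Topol. 19 (2015), 2393--2406.

\bibitem{Haslhofer-Kleiner}
R.~Haslhofer and B.~Kleiner, \textit{Mean curvature flow of mean convex hypersurfaces,} Comm. Pure Appl. Math. 70 (2017), 511--546; arXiv:1304.0926.

\bibitem{Huisken}
G.~Huisken, \textit{Asymptotic behavior for singularities of the mean curvature flow,} J. Diff. Geom. 31 (1990), 285--299.

\bibitem{LSS}
J.~Lotay, F.~Schulze, and G.~Sz\'ekelyhidi, \textit{Ancient solutions and translators of Lagrangian mean curvature flow,} arXiv:2204.13836.

\bibitem{Merle-Zaag}
F.~Merle and H.~Zaag, \textit{Optimal estimates for blowup rate and behavior for nonlinear heat equations,} Comm. Pure Appl. Math. 51 (1998), 139--196.

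\bibitem{Sheng-Wang}
W.~Sheng and X.-J.~Wang, \textit{Singularity profile in the mean curvature flow,} Methods Appl. Anal. 16 (2009), 139--155.

\bibitem{Wang}
X.-J.~Wang, \textit{Convex solutions to the mean curvature flow,} Ann. of Math. 173 (2011), 1185--1239.

\bibitem{White}
B.~White, \textit{The nature of singularities in mean curvature flow of mean-convex sets,} J. Amer. Math. Soc. 16 (2003), 123--138.
\end{thebibliography}

\end{document}
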